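\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\RBZ}{R_{\mathrm{BZ}}}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{List Decoding Tanner Codes Beyond the Product Bound\\ via Staggered Local Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
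Tanner codes of design rate $R$ on bipartite expanders are known to be list decodable in near-linear time up to the product bound $H_q^{-1}((1-R)/2)^2$. We construct explicit Tanner codes with constant list size and near-linear time randomized decoders at much larger radii. Up to an arbitrarily small loss in rate, we obtain the following.
\begin{itemize}
\item[(i)] Over every fixed field $\F_q$, on expanders with parallel edges, we reach the Blokh--Zyablov radius at all rates below a threshold (about $0.48$ for $q=2$). Above the threshold we reach $c_q(1-R)^2$, which is the optimal order for Tanner codes.
\item[(ii)] Over a large constant alphabet, on simple expanders, we reach radius $(1-R)^2$, and radius $\frac{L}{L+1}(1-R)^2$ with any prescribed list size $L$. No family of Tanner codes of design rate $R$ does better.
\end{itemize}
The two endpoints of an edge check its contents in the same order but with different delays. This lets the decoder add up the redundancy of the two sides of the graph.
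\end{abstract}

\section{Introduction}

Expander graphs turn short codes into long ones. In a Tanner code~\cite{Tan81,SS96,Zem01}, each edge of a bipartite expander carries a symbol, and each vertex must see a word of a fixed local code $C_0$. If $C_0$ has rate $R_0$, counting constraints shows that the global rate is at least the \emph{design rate} $R=2R_0-1$. If $C_0$ has distance $\delta_0$, expansion gives global distance close to the \emph{product bound} $\delta_0^2$.

Jeronimo and Singh~\cite{JS25}, and independently Srivastava and Tulsiani~\cite{ST25}, showed that such codes can be list decoded up to radius $\delta_0^2-\eps$ in near-linear time, at design rate $1-2H_q(\delta_0)-\eps$. For binary codes of positive design rate this radius is below $0.0122$. It is natural to ask whether the limitation lies in the codes or in the product bound:
\begin{center}
From how many errors can a Tanner code of a given design rate be list decoded?
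\end{center}

We answer this question over large alphabets and narrow it to a constant factor over every fixed field. Write $\bar p=1-1/q$, and let $H=H_q$ be the $q$-ary entropy function. Define
\[
\Lambda(p)=\int_p^{\bar p}\frac{H'(u)}{u}\,du,\qquad \RBZ(p)=1-H(p)-p\Lambda(p).
\]
The function $\RBZ$ is the Blokh--Zyablov bound. Let $p^*$ be the unique root of $H(p)=p\Lambda(p)$ in $(0,\bar p)$ (see Lemma~\ref{lem:profile}), and put
\begin{equation}\label{eq:Rstar}
R^*(\rho)=\begin{cases}\RBZ(\rho),&\rho\ge p^*,\\ 1-\sqrt{\rho/p^*}\,\bigl(1-\RBZ(p^*)\bigr),&\rho\le p^*.\end{cases}
\end{equation}

\begin{theorem}[Main I, informal version of Theorem~\ref{thm:small}]\label{thm:I}
For every prime power $q$, every $\rho\in(0,1-1/q)$ and every $\eps\in(0,\rho)$, there is an explicit family of linear Tanner codes over $\F_q$ which
\begin{enumerate}
\item have design rate at least $R^*(\rho)-\eps$,
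\item have distance greater than $\rho-\eps$, and
\item are $(\rho-\eps,O_\eps(1))$ list decodable in randomized time $\tO_\eps(n)$.
\end{enumerate}
\end{theorem}

For $q=2$ one finds $p^*\approx0.044$ and $\RBZ(p^*)\approx0.48$, and at higher rates the radius is about $0.162(1-R)^2$. As $R\to0$ the radius tends to $1/2$. As $R\to1$ it exceeds the product bound by a factor of order $\log^2\frac1{1-R}$. Here are rounded binary radii.
\begin{center}
\begin{tabular}{l|ccccc}
design rate & $0.1$ & $0.3$ & $0.5$ & $0.7$ & $0.9$\\\hline
\cite{JS25,ST25} & $0.0089$ & $0.0043$ & $0.0017$ & $0.00046$ & $0.000031$\\
Theorem~\ref{thm:I} & $0.182$ & $0.084$ & $0.041$ & $0.015$ & $0.0016$\\
upper bound (Proposition~\ref{prop:upper}) & $0.316$ & $0.186$ & $0.095$ & $0.034$ & $0.0038$
\end{tabular}
\end{center}

At the product bound, the list sizes in~\cite{JS25} and~\cite{ST25} are respectively doubly and singly exponential in $\mathrm{poly}(1/\eps)$. That radius is strictly inside our range, so the dependence on $\eps$ disappears.

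\begin{corollary}\label{cor:old}
For every prime power $q$ and $\delta_0\in(0,1-1/q)$, there are explicit linear Tanner codes over $\F_q$ of design rate at least $1-2H_q(\delta_0)$ that are $(\delta_0^2,O(1))$ list decodable in randomized time $\tO(n)$. The constants depend only on $q$ and $\delta_0$.
\end{corollary}

Over a large alphabet the product bound is at most about $(1-R)^2/4$. We gain a factor of four, and this is best possible for every list size.

\begin{theorem}[Main II, informal version of Theorem~\ref{thm:large} and Proposition~\ref{prop:upper}]\label{thm:II}
For every $R\in(0,1)$, integer $L\ge1$ and $\eps>0$, there is an explicit family of Tanner codes over an alphabet of constant size which
\begin{enumerate}
\item have design rate at least $R-\eps$ and distance greater than $(1-R)^2$,
\item are $((1-R)^2,O_{\eps,L}(1))$ list decodable in randomized time $\tO_{\eps,L}(n)$, and
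\item are $\bigl(\frac{L}{L+1}(1-R)^2,L\bigr)$ list decodable.
\end{enumerate}
No family of Tanner codes of design rate $R$, on graphs with a growing number of vertices, attains a larger constant in place of any of these three distances and radii.
\end{theorem}

In particular, list size $O(1/\eps)$ suffices at radius $(1-R)^2-\eps$.

\begin{remark}
In both theorems every symbol lies in exactly two local views, and all vertices use the same local code. Unlike~\cite{JS25,ST25}, we design that code and the order of the edges at each vertex. The graphs in Theorem~\ref{thm:II} are simple. Those in Theorem~\ref{thm:I} and Corollary~\ref{cor:old} have edges of constant multiplicity, as in~\cite{BZ02,BZ06}. The constants hidden in $O_\eps$ are iterated exponentials in $1/\eps$.
\end{remark}

\noindent\textbf{Related Work}: Tanner codes were list decoded from erasures in~\cite{RWZ21}, and from errors up to the Johnson bound in~\cite{JST23}. The product bound of~\cite{JS25,ST25} is the largest published radius for errors that we know of. Barg and Z\'emor used parallel edges to prove distance bounds beyond the product bound~\cite{BZ02,BZ06}. Their multilevel expander codes~\cite{BZ05} are uniquely decodable up to half the Blokh--Zyablov distance.

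Outside the class of Tanner codes, Guruswami and Rudra~\cite{GR09} reach the Blokh--Zyablov radius in polynomial time by multilevel concatenation. This remains the published benchmark for binary codes; see the discussion in~\cite{Sil26}. Over large alphabets, codes obtained by Alon--Edmonds--Luby amplification approach radius $1-R$~\cite{JMST25,JS25,ST25} and can be subspace designs~\cite{GGH26}. Proposition~\ref{prop:upper} shows that Tanner codes of design rate $R$ cannot reach that radius.

Several of our tools come from earlier work. Staggering is a form of spatial coupling~\cite{FZ99,KRU11,JPN17}, which was developed for random noise. Here we couple the levels inside each edge. The nested codes on an edge are those of multilevel concatenation~\cite{BlZ82,GR09}, and our union bounds over independent vectors follow Zyablov and Pinsker~\cite{ZP81}. Combining local lists along an expander goes back to~\cite{GI03,HW18}. The last step of our decoder is the regularity method of~\cite{JS25,ST25}. The passage from subspaces to list sizes is due to Chen and Zhang~\cite{CZ25}.

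\medskip
\noindent\textbf{Future Work}: Over a fixed field we do not reach the upper bound. For binary codes of rate below $0.2$, that bound is the list decoding capacity itself. Moreover, any improvement of $R^*$ with an efficient decoder would give efficiently list decodable linear codes beyond the Blokh--Zyablov bound (Remark~\ref{rem:BZ}). We also leave open whether Theorem~\ref{thm:I} holds on simple graphs, or with list size $\mathrm{poly}(1/\eps)$.

\section{Preliminaries}

\subsection{Expander Graphs}

An \emph{$(n,d,\lambda)$-expander} is a $d$-regular bipartite graph $G=(V_0,V_1,E)$ with $|V_0|=|V_1|=n$ whose biadjacency matrix has second singular value at most $\lambda d$. We write $u$ for a vertex of $V_0$, $v$ for a vertex of $V_1$, and $w$ for either. By the expander mixing lemma, sets $S\subseteq V_0$ and $S'\subseteq V_1$ of densities $\alpha$ and $\beta$ satisfy
\begin{equation}\label{eq:eml}
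\frac{|E(S,S')|}{nd}\le\alpha\beta+\lambda\sqrt{\alpha\beta}\le\Bigl(\frac{\alpha+\beta}2+\lambda\Bigr)^2 .
\end{equation}

\begin{definition}[Colored expander]
A \emph{$K$-colored $(n,d,\lambda)$-expander} is a simple bipartite graph whose edges have colors $0,\dots,K-1$, each color class being an $(n,d/K,\lambda)$-expander. An edge $e=uv$ of color $k$ has \emph{delays} $o_u(e)=k$ and $o_v(e)=K-1-k$.
\end{definition}

Such a graph is itself an $(n,d,\lambda)$-expander.

\begin{lemma}\label{lem:graph}
For all $K$ and $\lambda>0$ there are a constant $d$ and an explicit infinite family of $K$-colored $(n,d,\lambda)$-expanders.
\end{lemma}
\begin{proof}
Start from explicit simple bipartite expanders of constant degree with parameter $\lambda$~\cite{LPS88}. Take a prime $P\equiv1\pmod K$ with $K\sqrt P/(P-1)\le\lambda$, and let $Q_0,\dots,Q_{K-1}$ be the cosets of the $K$-th powers in $\F_P^*$. For $i,j\in\F_P$, join $(u,i)$ to $(v,j)$ in color $k$ when $uv$ is an edge and $j-i\in Q_k$. A nontrivial additive character sum over $Q_k$ has modulus at most $\sqrt P$. So each color class is a tensor product of two expanders with parameter $\lambda$.
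\end{proof}

\begin{lemma}[Ties are rare]\label{lem:ties}
In a $K$-colored $(n,d,\lambda)$-expander with $\lambda\le1/K$, assign integers $t_w$ to some of the vertices. At most a $2/K$ fraction of the edges $e=uv$ have $t_u,t_v$ both defined and $t_u-o_u(e)=t_v-o_v(e)$.
\end{lemma}
\begin{proof}
Let $\alpha_t$ and $\beta_t$ be the densities of the vertices labeled $t$ on the two sides. In color $k$ the condition reads $t_u-t_v=c_k$, where $c_k=2k-K+1$. By~\eqref{eq:eml} and Cauchy--Schwarz, it holds on at most a fraction $\sum_t\alpha_t\beta_{t-c_k}+\lambda$ of that color class. The $c_k$ are distinct, so the average over $k$ is at most $1/K+\lambda$.
\end{proof}

\subsection{Codes}

Alphabets are vector spaces $\Sigma=\F_q^m$, codes are $\F_q$-linear, and distances are relative. A code is \emph{$(\rho,L)$ list decodable} if each closed Hamming ball of radius $\rho$ contains at most $L$ codewords.

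\begin{definition}[Tanner code]
Let $G$ be a $d$-regular bipartite multigraph, with a bijection between the edges at each vertex and the \emph{ports} $1,\dots,d$. For $z\in\Sigma^E$ let $z_w\in\Sigma^d$ be its restriction to the edges at $w$. Given $C_0\subseteq\Sigma^d$ of rate $R_0$, the Tanner code is $C(C_0,G)=\{z: z_w\in C_0\text{ for all }w\}$. Its design rate is $2R_0-1$.
\end{definition}

Replacing each edge by $m$ parallel edges turns a Tanner code over $\F_q^m$ into one over $\F_q$, with the same design rate and the same $\lambda$.

\subsection{Weak Regularity Decomposition}

\begin{theorem}[\cite{Jer23}, as stated in Section 2.4 of~\cite{JS25}]\label{thm:reg}
Let $G$ be a simple $(n,d,\lambda)$-expander with $\lambda<\eta^2/2^{23}$, and let $g:V_0\times V_1\to\{0,1\}$ be supported on $E$. In time $\tO_{\eta,d}(n)$, a randomized algorithm finds with high probability a real linear combination $h$ of $O(1/\eta^2)$ indicators of rectangles such that
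\[
\Bigl|\sum_{u\in S,\,v\in S'}(g-h)(u,v)\Bigr|\le\eta nd\qquad\text{for all }S\subseteq V_0,\ S'\subseteq V_1 .
\]
\end{theorem}

\section{Technical Overview}

This section is informal and is not used in the proofs.

\medskip\noindent\textbf{Staggering.}
Cut the symbol on each edge into $J$ levels. Vertex $w$ reads level $j$ of edge $e$ at time $j+o_w(e)$, and at each time it checks what it has read so far. Let the local redundancy be $a$, so that $R=1-2a$.

Consider a nonzero codeword that is nonzero at a $\sigma$ fraction of the vertices. When such a vertex first reads something nonzero, its checks force this to happen on about $ad$ edges or more. On each of these edges it is reading the lowest nonzero level. By Lemma~\ref{lem:ties}, few edges play this role for both endpoints. So the weight is at least about $2a\sigma$, where the usual argument gives only $a\sigma$. Mixing bounds the weight by about $\sigma^2$. Hence $\sigma\gtrsim2a$, and the weight is at least about $(1-R)^2$.

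\medskip\noindent\textbf{Small alphabets.}
Over $\F_q$ an edge carries a long string, and its levels are generic linear functions of that string. If the edge has error rate $p$, the first $H(p)$ fraction of the levels nearly determines the rest. Early levels therefore need more protection, and each side spends redundancy $s(x)/2$ at relative level $x$.

A vertex can advance by one time step, or it can jump to the end using all its remaining checks. Suppose the errors have density $p$ between two vertex sets of density $f=\sqrt{\rho/p}$. Single steps continue until $s(x)$ drops to $f$. A jump then succeeds if $2f(H(p)-x)\le\int_x^1s$. Requiring equality throughout determines $s$, and gives $\int_0^1s=1-R^*(\rho)$.

\medskip\noindent\textbf{Passing subspaces.}
At these radii a vertex cannot tell which of its candidates is correct, so it passes on their span. After a constant number of rounds the dimensions are still independent of the degree, and most vertices have the correct view in their list. The regularity method then assembles the codewords.

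\section{List Decoding Staggered Tanner Codes}

We first prove a decoding theorem for an arbitrary allocation of redundancy to levels. Section~\ref{sec:inst} chooses the allocation.

A \emph{profile} is a nonincreasing function $s:[0,1]\to(0,1]$. We extend it by $s(x)=1$ for $x<0$ and $s(x)=s(1)$ for $x>1$. Fix $q$, a profile $s$, a number $\gamma\in(0,1)$, and parameters
\begin{equation}\label{eq:par}
\delta=s(1)/2,\qquad\text{an integer }K\ge\frac{40}{\gamma\delta^2},\qquad J=K^3,\qquad T=J+K-1 .
\end{equation}

\begin{definition}[Layering]
Let $\Sigma=\F_q^{m}$ with $m=Jb$. A \emph{layering} is a linear bijection $\phi=(\phi_1,\dots,\phi_J):\Sigma\to(\F_q^b)^J$ together with a \emph{depth} function $\dep:\Sigma\to\{0,\dots,J\}$. We require that, for each $j$, at most $q^J$ vectors of depth $j$ share any one value of $(\phi_1,\dots,\phi_j)$.
\end{definition}

\begin{definition}[Obstruction]
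A pattern $\xi\in\Sigma^E$ is \emph{obstructed} if there are $x\in[0,1]$, $f\in(s(x),1]$ and a set $F$ of $f^2nd$ edges, each with $\dep(\xi_e)\ge1$, such that
\begin{equation}\label{eq:obs}
\frac1{nd}\sum_{e\in F}\frac{\dep(\xi_e)}{J}\ \ge\ f^2x+\frac f2\int_x^1s-\frac2K .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:general}
There is $\lambda_0\in(0,1/K]$, depending only on $q,\delta,\gamma,K$, with the following property. For every multiple $d$ of $K$, every sufficiently large $b$ and every layering, there is a code $C_0\subseteq\Sigma^d$ such that on every $K$-colored $(n,d,\lambda_0)$-expander $G$, with ports assigned as in Section~\ref{sec:setup}:
\begin{enumerate}
\item $C(C_0,G)$ has design rate at least $1-\int_0^1s-10\gamma$.
\item Given $y\in\Sigma^E$, a randomized algorithm outputs $O(1)$ codewords in time $\tO(n)$. With high probability they include every codeword $z$ for which $z-y$ is not obstructed.
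\item Every nonzero codeword is obstructed.
\end{enumerate}
The implied constants do not depend on $n$.
\end{theorem}

\subsection{Setting up the Local Code}\label{sec:setup}

Give each port $i\in[d]$ a delay $o_i\in\{0,\dots,K-1\}$, using each value $d/K$ times. At every vertex $w$, attach each edge $e$ to a port of delay $o_w(e)$.

A \emph{cell} is a pair $(i,j)$ of a port and a \emph{level} $j\in[J]$. Its \emph{time} is $j+o_i\in[T]$, and its \emph{content} in a word $c\in\Sigma^d$ is $\phi_j(c_i)$. Let $\pi_tc$ be the tuple of contents of the cells of time at most $t$. Thus $\pi_T$ is injective. For all integers $t\ge1$ put
\[
s_t=s\Bigl(\frac{t-K}{J}-\gamma\Bigr)+\gamma .
\]
This sequence is nonincreasing, and $2\delta\le s_t\le2$. For $t\in[T]$ let $M_t$ be a uniformly random matrix over $\F_q$ with $\lceil(s_t/2+\gamma)db\rceil$ rows, independently for each $t$. Define
\[
C_0=\{c\in\Sigma^d: M_t\pi_tc=0\text{ for all }t\in[T]\}.
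\]
We have $T\le2J$ and $K/J\le\gamma$. Once $2/(db)\le\gamma$, one minus the design rate is therefore at most
\begin{equation}\label{eq:rate}
\frac1J\sum_{t=1}^T(s_t+3\gamma)\le\int_{-\gamma-K/J}^1s+8\gamma\le\int_0^1s+10\gamma .
\end{equation}

A \emph{context} consists of a word $y\in\Sigma^d$ and a subspace $U_{i,j}\subseteq\F_q^b$ for each cell. Its \emph{dimension} is $\max\dim U_{i,j}$. The \emph{zero context} has $y=0$ and all $U_{i,j}=\{0\}$. In a given context, cell $(i,j)$ is \emph{open} for a word $c$ if
\[
j\le\dep(c_i-y_i)\qquad\text{and}\qquad\phi_j(c_i)\notin U_{i,j}.
\]
Let $\op_\tau(c)$ be the number of open cells of time $\tau$. Call $c$ \emph{$t$-admissible} if
\[
\sum_{\tau=t'}^t\bigl(\op_\tau(c)-s_\tau d/2\bigr)\le0\qquad\text{for all }1\le t'\le t,
\]
and let $A_t=\{\pi_tc: c\in C_0\text{ is $t$-admissible}\}$. Set $\Gamma=9J^2/\gamma$ and $I=TK$.

\begin{lemma}\label{lem:local}
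With probability tending to $1$ as $b\to\infty$, uniformly over layerings, the following hold for all $t\in[T]$.
\begin{enumerate}
\item[(a)] In the zero context, $A_t=\{0\}$.
\item[(b)] For every integer $0\le r\le2\Gamma^I$ and every context of dimension at most $r$, the span of $A_t$ has dimension at most $2(r+2)J/\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $t$, $r$ and a context of dimension at most $r$. Let $B$ be the set of all $\pi_tc$ with $c\in\Sigma^d$ being $t$-admissible. This set does not depend on the matrices.

Fix $t'\le t$. We claim that at most
\begin{equation}\label{eq:count}
Z^d\,q^{db\sum_{\tau=t'}^ts_\tau/2},\qquad Z=(J+1)2^Jq^{(r+1)J},
\end{equation}
elements of $B$ have a given truncation $\pi_{t'-1}$. Choose the depths of the $c_i-y_i$ and the set of open cells, in at most $((J+1)2^J)^d$ ways. Then fill in the cells of times $t',\dots,t$. By admissibility at most $d\sum_{\tau=t'}^ts_\tau/2$ of them are open, and each of these has $q^b$ possible contents. A cell that is not open, and whose level is at most the depth of its port, has at most $q^r$ possible contents. If port $i$ still has an unfilled cell, then the level of that cell exceeds the depth. All levels up to the depth have earlier times, so they are already known. By the definition of a layering, at most $q^J$ values of $c_i$ remain. This proves~\eqref{eq:count}.

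Consider linearly independent $a^1,\dots,a^k\in B$. Let $t_i\le t$ be the first time $\tau$ at which $\pi_\tau a^i$ lies outside the span of $\pi_\tau a^1,\dots,\pi_\tau a^{i-1}$. It stays outside at all later times. So for each $\tau\le t$ the vectors $\pi_\tau a^i$ with $t_i\le\tau$ are independent. The probability that all the $a^i$ pass the checks $M_1,\dots,M_t$ is therefore at most
\[
\prod_{i=1}^kq^{-db\sum_{\tau=t_i}^t(s_\tau/2+\gamma)} .
\]
Given $a^1,\dots,a^{i-1}$, there are at most $T$ choices of $t_i$ and at most $q^k$ choices of $\pi_{t_i-1}a^i$. Then~\eqref{eq:count} bounds the choices of $a^i$. Hence, for fixed $k$ and large $b$,
\[
\Pr[\dim\operatorname{span}A_t\ge k]\le\bigl(Tq^kZ^dq^{-\gamma db}\bigr)^k\le q^{-k\gamma db/2}.
\]
Taking $k=1$ in the zero context gives (a). For (b) take $k=\lceil2(r+2)J/\gamma\rceil$. The bound is then at most $q^{-(r+2)dm}$, and there are at most $q^{(r+1)dm}$ contexts. A union bound over contexts, $t$ and $r$ finishes the proof.
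\end{proof}

Fix matrices satisfying the lemma. If $c\in C_0$ is nonzero on at most $\delta d$ ports, then it is $T$-admissible in the zero context, so $c=0$. Thus $C_0$ has distance greater than $\delta$ over the alphabet $\Sigma$.

\subsection{Propagating Subspaces}

The decoder keeps one subspace $U_{e,j}\subseteq\F_q^b$ for each edge $e$ and level $j$. Together with $y_w$, these form a context at each vertex $w$. We regard $(e,j)$ as a cell at both endpoints of $e$.

\begin{algo}[List decoding a staggered Tanner code]\label{alg}
The input is $y\in\Sigma^E$.
\begin{enumerate}
\item Set every $U_{e,j}$ to $\{0\}$.
\item Repeat for $I$ rounds. Compute $A_1,\dots,A_T$ at every vertex. Then enlarge each $U_{e,j}$ by the span of all contents that these sets give to the cell $(e,j)$, at either endpoint.
\item Let $\cL_w$ be the set of $T$-admissible words of $C_0$ in the final context at $w$.
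\item Apply Lemma~\ref{lem:stitch} below to the lists $\cL_w$.
\end{enumerate}
\end{algo}

If all dimensions are at most $r$ before a round, Lemma~\ref{lem:local} bounds them by $r+4T(r+2)J/\gamma$ after it. So $r+2$ grows by a factor of at most $\Gamma$ per round and never exceeds $2\Gamma^I$. Consequently
\begin{equation}\label{eq:ell}
|\cL_w|\le\ell:=\bigl\lceil q^{\Gamma^{I+1}}\bigr\rceil .
\end{equation}
This bound depends on neither $d$ nor $b$. Steps 1--3 do a constant amount of work per vertex.

\subsection{Progress of the Decoder}

\begin{lemma}\label{lem:progress}
Suppose that $\lambda\le1/K$, that $z$ is a codeword, and that $z-y$ is not obstructed. Then $z_w\in\cL_w$ for all but at most $\delta n/4$ vertices $w$.
\end{lemma}
\begin{proof}
Throughout, ``open'' means open for $z$. The two endpoints of an edge agree on which of its cells are open, and a closed cell never reopens. Call $w$ \emph{unfinished} if it has an open cell, and let $t_w$ be the earliest time of such a cell. Put $t_w=\infty$ otherwise. A finished vertex has $z_w\in\cL_w$, so it suffices to find one round with at most $\delta n/4$ unfinished vertices.

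Call an unfinished vertex \emph{stuck} if
\begin{equation}\label{eq:stuck}
\sum_{\tau=t_w}^t\bigl(\op_\tau(z_w)-s_\tau d/2\bigr)>0\qquad\text{for all }t_w\le t\le T .
\end{equation}
If $w$ is unfinished but not stuck, take the least $t$ violating~\eqref{eq:stuck}. By minimality, and since no cell before $t_w$ is open, $z_w$ is $t$-admissible. The round then closes all cells of time at most $t$ at $w$, so $t_w$ increases. Each $t_w$ increases at most $T$ times. Hence at the start of one of the $TK$ rounds, at most a $1/K$ fraction of the $2n$ vertices are unfinished but not stuck. We examine that moment.

\medskip\noindent\emph{Two basic inequalities.}
Let $F$ be the set of edges with an open cell, and let $j_e$ be the lowest open level of $e\in F$. Every edge of $F$ has $\dep(z_e-y_e)\ge1$. For integers $j\ge0$ define $f_j\ge0$ by
\[
f_j^2\,nd=|\{e\in F: j_e\le j\}|,
\]
and put $f=f_J$. The $f_j$ are nondecreasing, and equal $f$ for $j\ge J$. Let $\sigma_t$ be the fraction of the $2n$ vertices that are stuck and have $t_w\le t$.

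Both endpoints of an edge with $j_e\le j$ have $t_w\le j+K$. By~\eqref{eq:eml} such vertices form a fraction at least $f_j-\lambda$. Thus
\begin{equation}\label{eq:one}
\sigma_{j+K}\ge f_j-2/K .
\end{equation}

Let each stuck vertex $w$ charge the edges on which it has an open cell of time $t_w$. By~\eqref{eq:stuck} it charges more than $s_{t_w}d/2$ edges. Each of them satisfies $j_e=t_w-o_w(e)\le t_w$. By Lemma~\ref{lem:ties}, at most a $2/K$ fraction of all edges are charged twice. Summing over the stuck vertices with $t_w\le t$ gives
\begin{equation}\label{eq:two}
s_t\sigma_t\le f_t^2+2/K\qquad(t\ge1).
\end{equation}
Since $s_t\le2$, the two inequalities combine to
\begin{equation}\label{eq:wave}
f_{j+K}^2\ge s_{j+K}f_j-6/K\qquad(j\ge0).
\end{equation}

\medskip\noindent\emph{The case $f<\delta$.}
With $j=J$, inequality~\eqref{eq:wave} gives $f^2\ge2\delta f-6/K\ge2f^2-6/K$, so $f^2\le6/K$. Then~\eqref{eq:two} gives $\sigma_T\le4/(\delta K)$. The number of unfinished vertices is at most $2n(\sigma_T+1/K)\le10n/(\delta K)\le\delta n/4$, as required.

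\medskip\noindent\emph{The case $f\ge\delta$.}
We show that $F$ is an obstruction. Let $j^*\le J$ be the least $j$ with $f_j\ge s(j/J)/2$, and put $x=j^*/J$.

First we prove $f>s(x)$. Suppose not. For $j^*\le j\le j^*+\gamma J$ we then have $s_{j+K}\ge s(x)+\gamma\ge f_j+\gamma$ and $f_j\ge\delta$. So~\eqref{eq:wave} gives
\[
f_{j+K}^2\ge f_j^2+\gamma\delta-6/K\ge f_j^2+1/K .
\]
As $K^2\le\gamma J$, we can apply this $K$ times starting from $j^*$. It yields $f^2>1$, which is impossible.

Next we prove~\eqref{eq:obs}. Let $\omega nd$ be the total number of open cells $(e,j)$. Each is seen by two vertices. Sum~\eqref{eq:stuck} with $t=T$ over the stuck vertices, and use~\eqref{eq:one} and $s_{j+K}\ge s(j/J)$:
\[
\omega\ge\frac12\sum_{\tau=1}^Ts_\tau\sigma_\tau\ge\frac12\sum_{j=0}^{J-1}s(j/J)\,\sigma_{j+K}\ge\frac12\sum_{j=0}^{J-1}s(j/J)f_j-\frac JK .
\]
An edge $e\in F$ has at most $\dep(z_e-y_e)-j_e+1$ open cells. Also $\sum_{e\in F}j_e=nd\sum_{j=0}^{J-1}(f^2-f_j^2)$. Therefore
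\[
\frac1{nd}\sum_{e\in F}\frac{\dep(z_e-y_e)}J\ge\frac1J\sum_{j=0}^{J-1}\Bigl(f^2-f_j^2+\tfrac12s(j/J)f_j\Bigr)-\frac1K-\frac1J .
\]
For $j<j^*$ we have $f_j<s(j/J)/2$, so the summand is at least $f^2$. For $j\ge j^*$ we have $s(j/J)/2\le f_j\le f$. The summand then exceeds $\frac12s(j/J)f$ by
\[
(f-f_j)\bigl(f+f_j-\tfrac12s(j/J)\bigr)\ge0 .
\]
Finally $\frac1J\sum_{j=j^*}^{J-1}s(j/J)\ge\int_x^1s$, because $s$ is nonincreasing. This gives~\eqref{eq:obs}, contrary to the hypothesis.
\end{proof}

\subsection{Recovering the Codewords}

The next lemma is a variant of the regularity argument of~\cite{JS25,ST25}, followed by Z\'emor's decoder~\cite{Zem01}.

\begin{lemma}\label{lem:stitch}
Let $C_0\subseteq\Sigma^d$ have distance at least $\delta$. Put $\eta=\delta^2/(200\ell^2)$, and let $G$ be a simple $(n,d,\lambda)$-expander with $\lambda<\eta^2/2^{23}$. Given lists $\cL_w\subseteq C_0$ of size at most $\ell$, one can compute $O(1)$ codewords of $C(C_0,G)$ in randomized time $\tO(n)$. With high probability they include every codeword $z$ with $z_w\in\cL_w$ for all but $\delta n/4$ vertices.
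\end{lemma}
\begin{proof}
Enumerate $\cL_w$ without repetition as $c_w^1,c_w^2,\dots$. For $i,j\in[\ell]$, let $g_{ij}(u,v)=1$ if $uv$ is an edge on which $c_u^i$ and $c_v^j$ both exist and agree, and let $g_{ij}(u,v)=0$ otherwise. Compute $h_{ij}$ by Theorem~\ref{thm:reg}. The left sides of all the rectangles cut $V_0$ into $O(1)$ atoms.

For each labeling $V_0\to[\ell]$ that is constant on atoms, let each $u$ write the selected word on its edges, or zero if that word does not exist. Then run $O(\log n)$ rounds of nearest-codeword decoding, alternately at all vertices of $V_1$ and at all vertices of $V_0$. Output the result if it is a codeword.

Fix $z$ as in the statement. Call $w$ \emph{bad} if $z_w\notin\cL_w$, and let $S_j=\{v\in V_1:z_v=c_v^j\}$. Define
\[
\mathrm{sc}(u,i)=\frac1d\sum_j\sum_{v\in S_j}g_{ij}(u,v),
\]
and define $\widetilde{\mathrm{sc}}$ likewise from the $h_{ij}$. For each $i$, splitting $V_0$ by the sign of the difference shows that $\sum_u|\mathrm{sc}(u,i)-\widetilde{\mathrm{sc}}(u,i)|\le2\ell\eta n$. So at most $\delta n/25$ vertices $u$ have a difference of $\delta/4$ or more for some $i$. By~\eqref{eq:eml}, at most $4\lambda^2n/\delta\le\delta n/25$ vertices $u$ have more than $\delta d/2$ bad neighbors. At most $\delta n/4$ are bad themselves.

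At every other $u$, the correct label has $\mathrm{sc}\ge1-\delta/2$, and all other labels have $\mathrm{sc}\le1-\delta$. So the correct label is the unique maximizer of $\widetilde{\mathrm{sc}}(u,\cdot)$. The labeling that takes the least maximizer is constant on atoms, so it is tried. It is wrong on at most $\delta n/3$ vertices.

Suppose the wrong vertices on one side have density $\alpha\le\delta/3$, and let $\beta$ be the density of those that then decode wrongly on the other side. Each of the latter sees at least $\delta d/2$ wrong edges, so $\beta\delta/2\le\alpha\beta+\lambda\sqrt{\alpha\beta}$. Hence $\beta\le(6\lambda/\delta)^2\alpha\le\alpha/2$, and the iteration reaches $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\lambda_0\le1/K$ small enough for Lemma~\ref{lem:stitch}, with $\ell$ as in~\eqref{eq:ell}. Item 1 is~\eqref{eq:rate}. Item 2 follows from Lemmas~\ref{lem:progress} and~\ref{lem:stitch}.

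For item 3, run Algorithm~\ref{alg} on $y=0$. By Lemma~\ref{lem:local}(a) all subspaces stay zero and all lists equal $\{0\}$. The only possible output is the zero codeword, so by item 2 every other codeword is obstructed.
\end{proof}

\subsection{Instantiating the Code}\label{sec:inst}

Extend $H$ by $H(p)=1$ for $p\ge\bar p$, so that it is concave and nondecreasing. Write $\wt(\xi)$ for the relative Hamming weight of $\xi\in\F_q^m$.

\begin{lemma}\label{lem:layer}
For all large $b$ there is a layering with $\dep(\xi)=\min\{J,\lceil JH(\wt\xi)\rceil+1\}$.
\end{lemma}
\begin{proof}
Take $\phi$ to be a uniformly random linear map. It is invertible with probability more than $1/4$, and this settles depth $J$. No vector has depth $0$. For $1\le j<J$, the vectors of depth $j$ lie in a Hamming ball of size at most $q^{(j-1)b}$. If more than $q^J$ of them share a value of $(\phi_1,\dots,\phi_j)$, then $J+1$ independent ones do. This has probability at most
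\[
q^{jb}\cdot q^{(j-1)b(J+1)}\cdot q^{-jb(J+1)}\le q^{-2b}.
\]
A union bound over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:profile}
The equation $H(p)=p\Lambda(p)$ has a unique root $p^*$ in $(0,\bar p)$. For every $\rho\in(0,\bar p)$ there is a profile $s$ with $s(1)=\sqrt{\rho/\bar p}$ and $\int_0^1s=1-R^*(\rho)$ such that
\begin{equation}\label{eq:prof}
f^2H(\rho/f^2)\le f^2x+\frac f2\int_x^1s\qquad\text{whenever }x\in[0,1]\text{ and }s(x)<f\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $X(p)=H(p)-p\Lambda(p)$. Then $X'=2H'-\Lambda$ and
\[
pX''(p)=H'(p)+2pH''(p)=\frac1{\ln q}\Bigl(\ln\frac{(q-1)(1-p)}p-\frac2{1-p}\Bigr).
\]
The right side is decreasing, and it is first positive and then negative on $(0,\bar p)$. So $X'$ rises and then falls. We have $X'(\bar p)=0$, and $X'(0+)=-\infty$ because $\Lambda(p)$ has order $\log^2(1/p)$. Hence $X'$ is first negative and then positive. Since $X(0+)=0$ and $X(\bar p)=1$, the root $p^*$ exists and is unique, and $X$ maps $[p^*,\bar p]$ strictly increasingly onto $[0,1]$.

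Let $p_0=\max\{\rho,p^*\}$ and $x_0=X(p_0)$. Define
\[
s(x)=1\quad(0\le x<x_0),\qquad s(X(p))=\sqrt{\rho/p}\quad(p_0\le p\le\bar p).
\]
The function $2\sqrt{\rho p}\,\Lambda(p)$ vanishes at $\bar p$ and has derivative $-\sqrt{\rho/p}\,X'(p)$. So for $x=X(p)$ with $p\ge p_0$,
\begin{equation}\label{eq:tail}
\int_x^1s=2\sqrt{\rho p}\,\Lambda(p)=2\sqrt\rho\;\frac{H(p)-x}{\sqrt p}.
\end{equation}
In particular $\int_0^1s=x_0+2\sqrt{\rho p_0}\,\Lambda(p_0)$. In both cases $p_0=\rho$ and $p_0=p^*$, this equals
\begin{equation}\label{eq:total}
\sqrt{\rho/p_0}\,\bigl(H(p_0)+p_0\Lambda(p_0)\bigr)=1-R^*(\rho).
\end{equation}

Now let $s(x)<f\le1$. Then $x=X(p)$ for some $p\ge p_0$, and $\rho/f^2<p$. By~\eqref{eq:tail}, inequality~\eqref{eq:prof} follows if $(H(u)-x)/\sqrt u$ is nondecreasing on $(0,p]$. Its derivative has the sign of $\psi(u)=2uH'(u)-H(u)+x$. Since $\psi'(u)=uX''(u)$, the function $\psi$ rises and then falls. Also $\psi(0+)=x\ge0$ and $\psi(p)=pX'(p)\ge0$. So $\psi\ge0$ on $(0,p]$.
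\end{proof}

\begin{theorem}\label{thm:small}
Let $q$ be a prime power and $0<\eps<\rho<1-1/q$. There is an explicit infinite family of linear Tanner codes over $\F_q$, with a single local code on bipartite multigraphs of constant degree, that have design rate at least $R^*(\rho)-\eps$ and distance greater than $\rho-\eps$. Every ball of radius $\rho-\eps$ contains $O_{q,\rho,\eps}(1)$ codewords, and they can be found with high probability in time $\tO_{q,\rho,\eps}(n)$.
\end{theorem}
\begin{proof}
Use the profile of Lemma~\ref{lem:profile} and $\gamma=\eps/10$. Let $\mu=1-H(\bar p-\eps)>0$, and take $K$ satisfying~\eqref{eq:par} and $4/K<\rho\mu$. Take $\lambda_0$ from Theorem~\ref{thm:general}, then the graphs from Lemma~\ref{lem:graph}, then a large $b$ and the layering from Lemma~\ref{lem:layer}. The map $\phi$ and the matrices $M_t$ have constant size and are found by exhaustive search. View the code over $\F_q$ by splitting each edge into $m$ parallel edges.

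By Theorem~\ref{thm:general}, it remains to show that no pattern $\xi$ with $\E_e\wt(\xi_e)\le\rho-\eps$ is obstructed. Suppose that $x,f,F$ form an obstruction. We have $\dep(\xi_e)\le JH(\wt\xi_e)+2$. So Jensen's inequality and~\eqref{eq:obs} give
\[
f^2x+\frac f2\int_x^1s\le f^2H\Bigl(\frac{\rho-\eps}{f^2}\Bigr)+\frac4K .
\]
Since $s(1)<f\le1$, we have $\rho/f^2\le\bar p$ and $(\rho-\eps)/f^2\le\rho/f^2-\eps$. By concavity, $H((\rho-\eps)/f^2)\le H(\rho/f^2)-\mu$. As $f^2\ge\rho$, the right side above is less than $f^2H(\rho/f^2)$. This contradicts~\eqref{eq:prof}.

The decoder runs Algorithm~\ref{alg} and discards the outputs that are too far from $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
Let $\rho=\delta_0^2$. By~\eqref{eq:total}, the inequality $X(p_0)\ge0$, and concavity,
\[
1-R^*(\rho)\le2\sqrt{\rho/p_0}\,H(p_0)\le2H(\sqrt{\rho p_0})<2H(\delta_0).
\]
Since $R^*$ is continuous, we can apply Theorem~\ref{thm:small} with $\rho+\eps$ in place of $\rho$, for a small $\eps$ depending only on $q$ and $\delta_0$.
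\end{proof}

\section{List Decoding Tanner Codes over Large Alphabets}

Distances are now measured over the alphabet $\Sigma=\F_q^m$.

\begin{theorem}\label{thm:large}
Let $q$ be a prime power, let $R,\eps\in(0,1)$, let $L\ge1$ be an integer, and put $\rho=(1-R)^2$. For some constant $m$ there is an explicit infinite family of $\F_q$-linear Tanner codes over $\F_q^m$, with a single local code on simple bipartite graphs of constant degree, such that:
\begin{enumerate}
\item The design rate is at least $R-\eps$ and the distance is greater than $\rho$.
\item Every ball of radius $\rho$ contains $O(1)$ codewords, and they can be found with high probability in time $\tO(n)$.
\item The distances from any word to any $L+1$ distinct codewords sum to more than $L\rho$. In particular the code is $(\frac L{L+1}\rho,L)$ list decodable.
\end{enumerate}
The constants depend only on $q,R,\eps,L$.
\end{theorem}

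\subsection{Instantiating the Code}

Take $s=1-R$ on $[0,1]$ and $\gamma=\eps/10$. Let $\phi$ be the identity, with $\dep(0)=0$ and $\dep(\xi)=J$ for $\xi\ne0$. This is a layering. Choose $K$ satisfying~\eqref{eq:par}, and then $\lambda\le\lambda_0$, so that
\[
\theta:=2L^3/K+L\lambda q^{L^2}\le\gamma\rho/L .
\]
Take the graphs from Lemma~\ref{lem:graph}, and let $b$ be large. An obstructed pattern is nonzero on a fraction at least $f^2>\rho$ of the edges. So items 1 and 2 follow from Theorem~\ref{thm:general}.

For item 3 we ask one more thing of the matrices. Put $a=(1-R+\gamma)/2$, so that $s_t/2\ge a$ for all $t$.
\begin{enumerate}
\item[(c)] Let $Y\subseteq\ker M_t$ be a subspace of dimension at most $L$ whose vectors vanish on all cells of time less than $t$. Then $\sum_\kappa\dim Y|_\kappa\ge ad\dim Y$, where $\kappa$ ranges over the cells of time $t$.
\end{enumerate}
This also holds with probability tending to $1$ as $b\to\infty$. Indeed, at most $q^{k^2+jb}$ matrices of size $k\times b$ have rank $j$. So at most $((k+1)q^{k^2})^dq^{adkb}$ independent $k$-tuples span a space violating the inequality. Each lies in $\ker M_t$ with probability at most $q^{-(a+\gamma)dkb}$. We fix matrices satisfying (a), (b) and (c).

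\subsection{Subspaces of Codewords}

For a subspace $W$ of the code, define the average dimensions of its restrictions:
\[
\alpha(W)=\E_{u\in V_0}\dim W|_u,\qquad\beta(W)=\E_{v\in V_1}\dim W|_v,\qquad\nu(W)=\E_{e\in E}\dim W|_e .
\]

\begin{lemma}\label{lem:design}
If $1\le\dim W\le L$, then $\nu(W)>\rho\dim W$.
\end{lemma}
\begin{proof}
\emph{A lower bound on $\nu$.}
Let $Y_{w,t}=\{\pi_tz_w: z\in W,\ \pi_{t-1}z_w=0\}$. Then $\sum_t\dim Y_{w,t}=\dim W|_w$, and (c) applies to each $Y_{w,t}$. Similarly let
\[
Y_{e,j}=\{\phi_j(z_e): z\in W,\ \phi_1(z_e)=\dots=\phi_{j-1}(z_e)=0\},
\]
so that $\sum_j\dim Y_{e,j}=\dim W|_e$. For an endpoint $w$ of $e$, the restriction of $Y_{w,j+o_w(e)}$ to the cell $(e,j)$ lies in $Y_{e,j}$. Let $D_{w,e}$ be the sum over $j$ of the dimensions of these restrictions. Then $D_{w,e}\le\dim W|_e\le L$, and (c) gives $\sum_{e\ni w}D_{w,e}\ge ad\dim W|_w$.

For $e=uv$ we have $D_{u,e}+D_{v,e}\le\dim W|_e$, unless $Y_{u,j+o_u(e)}$ and $Y_{v,j+o_v(e)}$ are both nonzero for some $j$. Each vertex has at most $L$ times $t$ with $Y_{w,t}\ne0$. So $L^2$ applications of Lemma~\ref{lem:ties} show that at most a $2L^2/K$ fraction of the edges are exceptions. Hence
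\begin{equation}\label{eq:low}
\nu(W)\ge a\bigl(\alpha(W)+\beta(W)\bigr)-2L^3/K .
\end{equation}

\emph{An upper bound on $\nu$.}
Let $W_w=\{z\in W:z_w=0\}$. For $e=uv$,
\[
\dim W|_e\le\dim W/(W_u+W_v)=\dim W|_v-\dim(W_u)|_v .
\]
The middle term is at most $L$ and depends only on the pair $(W_u,W_v)$. The space $W$ has at most $q^{L^2}$ subspaces. Group the vertices by $W_w$, and apply~\eqref{eq:eml} to each pair of groups. This replaces a random edge by an independent pair $u,v$ at a cost of at most $L\lambda q^{L^2}$:
\begin{equation}\label{eq:up}
\nu(W)\le\beta(W)-\E_u\beta(W_u)+L\lambda q^{L^2}.
\end{equation}

\emph{An extremal subspace.}
Now choose $W$ to minimize $(\alpha(W)+\beta(W))/\dim W$ among the nonzero subspaces of dimension at most $L$. Put $\bar\alpha=\alpha(W)/\dim W$ and $\bar\beta=\beta(W)/\dim W$.

Build a chain $0=F_0\subsetneq\dots\subsetneq F_h=W$ of Harder--Narasimhan type: given $F_{i-1}$, choose $F_i\subseteq W$ strictly containing it so as to minimize
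\[
\mu_i=\frac{\beta(F_i)-\beta(F_{i-1})}{\dim F_i-\dim F_{i-1}} .
\]
Then $\mu_1\le\dots\le\mu_h$, so $\beta(F_i)\le\bar\beta\dim F_i$. By the choice of $W$, it follows that $\alpha(F_i)\ge\bar\alpha\dim F_i$, with equality for $i=0$ and $i=h$.

The function $\beta$ is submodular, being an average of ranks of linear maps. So every subspace $Y\subseteq W$ satisfies
\begin{align*}
\beta(Y\cap F_i)-\beta(Y\cap F_{i-1})&\ge\beta\bigl((Y\cap F_i)+F_{i-1}\bigr)-\beta(F_{i-1})\\
&\ge\mu_i\bigl(\dim(Y\cap F_i)-\dim(Y\cap F_{i-1})\bigr).
\end{align*}
Take $Y=W_u$, for which $\dim(Y\cap F_i)=\dim F_i-\dim F_i|_u$. Summing over $i$ and averaging over $u$ gives
\begin{align*}
\beta(W)-\E_u\beta(W_u)&\le\sum_i\mu_i\bigl(\alpha(F_i)-\alpha(F_{i-1})\bigr)\\
&=\mu_h\alpha(W)-\sum_{i<h}(\mu_{i+1}-\mu_i)\,\alpha(F_i)\\
&\le\bar\alpha\sum_i\mu_i(\dim F_i-\dim F_{i-1})=\bar\alpha\,\beta(W).
\end{align*}
Let $\sigma=(\bar\alpha+\bar\beta)/2$. Together with~\eqref{eq:low} and~\eqref{eq:up}, this yields $2a\sigma\le\bar\alpha\bar\beta+\theta\le\sigma^2+\theta$. A nonzero codeword has weight more than $\rho$, so it is nonzero at more than a $\rho$ fraction of each side. Thus $\sigma\ge\rho/L$, and $\sigma\ge2a-\theta L/\rho\ge1-R$.

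Finally, let $W'$ be any subspace with $1\le\dim W'\le L$. By~\eqref{eq:low} and the minimality of $\sigma$,
\[
\nu(W')\ge2a\sigma\dim W'-\theta\ge\bigl(\rho+\gamma(1-R)\bigr)\dim W'-\theta>\rho\dim W' .\qedhere
\]
\end{proof}

\subsection{Bounding the List}

\begin{proof}[Proof of Theorem~\ref{thm:large}, item 3]
We follow the argument of Chen and Zhang~\cite{CZ25}. Fix a word $y$. For a nonempty set $P$ of codewords, let
\[
D(P)=\E_e\min\bigl\{|P|-1,\ |\{z\in P:z_e\ne y_e\}|\bigr\}.
\]
This is at most the sum of the distances from $y$ to the members of $P$. We prove by induction that $D(P)\ge\rho(|P|-1)$ for $|P|\le L+1$, with strict inequality when $|P|\ge2$. The case $|P|=1$ is trivial.

Let $z^0,\dots,z^k\in P$ be an affine basis of the affine span of $P$, and let $W$ be its direction space. Then $1\le k=\dim W\le L$. Let $P_i$ consist of the points of $P$ that lie in the affine span of $z^0,\dots,z^i$ but not in that of $z^0,\dots,z^{i-1}$. These $k+1$ nonempty sets partition $P$, and points taken from distinct parts are affinely independent.

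Let $k_e$ be the number of parts all of whose members disagree with $y$ at $e$. Directly from the definition,
\[
D(P)=\sum_iD(P_i)+\E_e\min\{k,k_e\}.
\]
If $k_e\le k$, choose a member agreeing with $y$ at $e$ from each of the other $k+1-k_e$ parts. Their differences span a subspace of dimension $k-k_e$ that vanishes at $e$. So in all cases $\dim W|_e\le\min\{k,k_e\}$. By induction and Lemma~\ref{lem:design},
\[
D(P)>\rho(|P|-k-1)+\rho k=\rho(|P|-1).\qedhere
\]
\end{proof}

\section{Limits of Tanner Codes}

The upper bounds come from shortening the code to an induced subgraph. They assume nothing about expansion or decoding time.

\begin{proposition}\label{prop:upper}
Consider Tanner codes of design rate at least $R\in(0,1)$ and length $N$, on regular bipartite multigraphs with $n\to\infty$ vertices per side.
\begin{enumerate}
\item Their distance is at most $(1-R)^2+o(1)$. If they are $(\rho,2^{o(N)})$ list decodable, then $\rho\le(1-R)^2$. If they are $(\rho,L)$ list decodable for a fixed $L$, then $\rho\le\frac L{L+1}(1-R)^2$.
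\item If the alphabet is $\F_q$ and they are $(\rho,2^{o(N)})$ list decodable, then $1-R\ge\sqrt{\rho/p}\,H(p)$ for all $p\in[\rho,\bar p]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\sigma\in(0,1]$. By averaging, some $\lceil\sigma n\rceil$ vertices on each side span at least $\sigma^2N$ edges. Let $F$ consist of $\lfloor\sigma^2N\rfloor$ of these edges. A word supported on $F$ needs to satisfy only the constraints at the chosen vertices. So the number of codewords supported on $F$ is at least
\begin{equation}\label{eq:short}
|\Sigma|^{(\sigma^2-(1-R)\sigma-o(1))N}.
\end{equation}

For any $\sigma>1-R$ this number is exponential, which proves the first two claims. For the third, take $L+1$ of these codewords and split $F$ into $L+1$ nearly equal parts. Let $y$ copy the $i$-th codeword on the $i$-th part and vanish outside $F$. All $L+1$ codewords are within distance $\frac L{L+1}\sigma^2+o(1)$ of $y$.

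For item 2, take $\sigma=\sqrt{\rho/p}$. A uniformly random word supported on $F$ is within distance $\rho$ of a given codeword supported on $F$ with probability at least $q^{-(1-H(p)+o(1))|F|}$. By~\eqref{eq:short}, some ball of radius $\rho$ contains at least $q^{(\sigma^2H(p)-(1-R)\sigma-o(1))N}$ codewords. Hence $\sigma H(p)\le1-R$.
\end{proof}

\begin{remark}\label{rem:BZ}
The shortened code on $F$ has rate at least $1-(1-R)/\sigma-o(1)$. A list decoder of radius $\rho$ for the Tanner code decodes it to radius $\rho/\sigma^2$. Take $\sigma=\sqrt{\rho/p_0}$ with $p_0=\max\{\rho,p^*\}$. If $R>R^*(\rho)$, then by~\eqref{eq:total} the shortened code has rate above $\RBZ(p_0)$ at radius $p_0$. So $R^*(\rho)$ is the largest design rate that is possible without exceeding the Blokh--Zyablov bound at some radius.
\end{remark}

\end{document}
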